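\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the stability of cogrowth\\ under random quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollivier proved that a random quotient of a torsion-free hyperbolic
group, at any density below the critical one, has nearly the same
cogrowth exponent as the initial group. We give a short proof, covering
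plain and reduced relators at once. Group elements are weighted by a
square-summable Green function, after which relations can be counted as
in a free group. For quotients of a free group, a separate argument of a
few lines also gives a rate of convergence.
\end{abstract}

\paragraph{Cogrowth in the density model.}
The cogrowth exponent of a group measures how many reduced words
represent the identity. It determines the spectral radius of the simple
random walk, and it takes its least value $1/2$ on the free group.
Grigorchuk~\cite{Gri} and Champetier~\cite{Ch} showed that it remains
near $1/2$ when one imposes a fixed number of long relations with small
cancellation. In Gromov's density model~\cite{Gro} there are
exponentially many relations, and they may overlap on almost their whole
length. Ollivier~\cite{O2} showed that the conclusion survives.

\begin{thm}[Ollivier]\label{free}
Fix $m\geq2$, $0\leq d<1/2$ and $\eps>0$. With probability tending to $1$
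as $\ell\to\infty$, a random group on $m$ generators at density $d$ and
length $\ell$ has cogrowth exponent between $1/2$ and $1/2+\eps$.
\end{thm}

\paragraph{Passing to random quotients.}
The main theorem of~\cite{O2} replaces the free group by a hyperbolic
one. The two models of random quotient, and their critical densities, are
described in section~\ref{density}.

\begin{thm}[Ollivier]\label{main}
Let $G_0$ be a non-elementary torsion-free hyperbolic group, with
generators $a_1,\dots,a_m$ and cogrowth exponent $\eta$. Fix
$0\leq d<d_{\mathrm{crit}}$ and $\eps>0$. With probability tending to $1$
as $\ell\to\infty$, a random quotient $G$ of $G_0$ at density $d$ and
length $\ell$, by plain words or by reduced words, has cogrowth exponent
between $\eta$ and $\eta+\eps$.
\end{thm}

Our purpose is to give a simpler proof of this theorem.

\paragraph{About the proofs.}
The proof in~\cite{O2} starts from the linear isoperimetric inequality
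for random quotients, established earlier in~\cite{O1}. It then goes back
inside the proof of that inequality and imports its machinery: the
cutting of strongly reduced diagrams into translators, apparent lengths,
and the inequality relating apparent lengths to probabilities. A separate
induction on diagrams reduces cogrowth to words of length $O(\ell)$.

We start from the same isoperimetric inequality (Theorem~\ref{iso}), but
use only its statement. It is the only result on random groups in our
proof of Theorem~\ref{main}, and an inequality of this kind does not by
itself control cogrowth (Remark~\ref{finite}).

The main simplification is to forget the random words and keep the
elements of $G_0$ that they represent. Their law is dominated by a Green
function $W$ with $\sum W^2=1$, which is nearly multiplicative along
geodesics. In a relation of $G$, every geodesic piece $y$ occurs at least
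twice. It thus contributes at most $W(y)^2$, and summing over $y$ costs
nothing. That each piece occurs twice is proved by integrating a
$1$-form, so we never have to reduce or cut a diagram. Locality comes
from the Cauchy--Schwarz inequality.

Theorem~\ref{free} is a special case of Theorem~\ref{main}. In
section~\ref{freecase} we also prove it directly by linear algebra, with
$O(\ell^{-1/2})$ in place of $\eps$. That section is not used elsewhere.

\paragraph{Origin of the ideas.}
The plan, a first moment estimate at scale $\ell$ followed by a locality
principle, is that of~\cite{O2}. The treatment of repeated relators by
sorting and summation by parts is from~\cite[section~2.2]{O1}. Our
matchings are a substitute for Ollivier's translators, and we use
torsion-freeness where he meets commutation translators. Non-planar
configurations of random relators were studied by
Odrzyg\'o\'zd\'z~\cite{Od} and Tsai~\cite{Ts}. Multiplicativity of the
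Green function is due to Ancona~\cite{An}; see~\cite{BHM} for its use as
a metric. Bounding areas from below by $\int u\,dv$ is a standard device,
see e.g.~\cite{We}. Section~\ref{locality} is the rapid decay inequality
of Haagerup, Jolissaint and de la Harpe~\cite{Ha,J,dlH} with an explicit
constant, proved in the manner of~\cite{CR}. Bodart and Osin~\cite{BO}
used uniform rapid decay to obtain continuity of the spectral radius
among $C'(1/6)$ groups, a class which contains random groups at densities
below $1/12$.

\section{Definitions and notations}

\subsection{Cogrowth and spectral radius}

All groups are generated by $a_1,\dots,a_m$, with $m\geq 2$, and we set
$q=2m-1$. We write $\abs w$ for the length of a word or path, and
$\norm g$ for the word norm of a group element.

The \emph{cogrowth exponent} $\eta(H)$ of a group $H$ is the exponential
growth rate, in base $q$, of the number of reduced words that are trivial
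in $H$. By convention it is $1/2$ for the free group $F_m$. Let
$\mu_H^n(h)$ be the probability that a uniform word of length $n$
represents $h$. The \emph{spectral radius} $\rho(H)$ is the norm of
convolution by $\mu_H=\mu_H^1$ on $L^2(H)$. It equals
$\lim\mu_H^{2n}(1)^{1/2n}$, so it can only increase in a quotient.
Grigorchuk's formula~\cite[Theorem~4.1]{Gri} reads
\begin{equation}\label{grig}
\rho(H)=\sigma(\eta(H)),\qquad\text{where }\
\sigma(s)=\frac{q^s+q^{1-s}}{2m}.
\end{equation}
Here $\eta(H)\geq1/2$, and $\sigma$ is increasing on $[1/2,\infty)$. The
lower bounds in both theorems follow, and it remains to bound $\rho(G)$
from above.

\subsection{The density model}\label{density}

In the \emph{plain} model, $R$ consists of $\lfloor(2m)^{d\ell}\rfloor$
independent uniform words of length $\ell$, and
$d_{\mathrm{crit}}=-\log_{2m}\rho(G_0)$. In the \emph{reduced} model, $R$
consists of $\lfloor q^{d\ell}\rfloor$ independent uniform reduced words
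of length $\ell$, and $d_{\mathrm{crit}}=1-\eta(G_0)$.

Let $\bar R$ be the image of $R$ in $G_0$ and $N$ its normal closure. The
\emph{random quotient} is $G=G_0/N$, and $X$ denotes its Cayley graph. A
\emph{random group} is a random quotient of $F_m$ in the reduced model.

\subsection{Hyperbolicity and isoperimetry}

We use the following standard properties of a torsion-free hyperbolic
group $G_0$.
\begin{itemize}
\item It has a finite set $Q$ of defining relators, of length at most
$\lambda$ say, and a linear Dehn function. Its asymptotic cones are real
trees~\cite{BH,Gro}.
\item A path of length at most $n$, where $n\geq2$, passes within
$O(\log n)$ of every point of a geodesic with the same
endpoints~\cite[III.H.1.6]{BH}.
\item The centralizer of an element $u\neq1$ has $O(n)$ elements of norm
at most $n$, uniformly in $u$. Indeed it is cyclic, and the translation
numbers of non-trivial elements are bounded away from
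$0$~\cite[III.$\Gamma$.3.10 and 3.17]{BH}.
\end{itemize}

Hyperbolicity of random quotients is proved in~\cite{O1} in the following
form (Theorems~2 and~4 there, obtained from Proposition~32 and the
local-global principle).

\begin{thm}[\cite{O1}]\label{iso}
In either model, let $d<d_{\mathrm{crit}}$. There is an integer $C\geq1$,
independent of $\ell$, such that with probability tending to $1$:
\begin{itemize}
\item[\textup{(I)}] every word $w$ trivial in $G$ bounds a van Kampen
diagram over $Q\cup R$ in which the perimeters of the faces add up to at
most $C\abs w$.
\end{itemize}
\end{thm}

For $\ell\geq\lambda$, property (I) has two consequences.
\begin{itemize}
\item[(I$_1$)] A word of length less than $\ell/C$ which is trivial in
$G$ is trivial in $G_0$, as its diagram has no room for a face of
perimeter $\ell$. Hence, with $c=1/(5C)$, the map $G_0\to G$ sends balls
of radius $c\ell$ isometrically onto balls.
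\item[(I$_2$)] Geodesic triangles of $X$ are $\delta$-slim for
$\delta=12C^2\ell$. This is the usual passage from isoperimetry to
hyperbolicity; the constant is computed in~\cite[Proposition~7]{O3}.
\end{itemize}

\begin{rem}\label{finite}
Take finite quotients of a free group whose girth tends to infinity and
is comparable to their diameter~\cite{LPS}, presented by their relations
of length at most three times the diameter. They satisfy (I) with a
uniform constant, and their cogrowth exponent is $1$.
\end{rem}

\section{Locality of the spectral radius in hyperbolic groups}
\label{locality}

A single return probability determines the spectral radius approximately,
as soon as the time is large compared with the hyperbolicity constant.

\begin{prop}\label{local}
If geodesic triangles in the Cayley graph of $H$ are $\delta$-slim, with
$\delta$ an integer, then for all $n\geq1$
\[
\rho(H)^{2n}\leq(n+\delta+1)^3\,(2m+1)^{2\delta}\,\mu_H^{2n}(1).
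\]
\end{prop}

\begin{proof}
Choose geodesics $[x,y]$ in a left-invariant way. Let $U(x)$ be the set
of vertices within $n$ of $x$ and within $\delta$ of $[x,1]$. It has at
most $M=(n+\delta+1)(2m+1)^\delta$ elements. If $\dist(x,y)\leq n$,
slimness provides a vertex $z\in[x,y]\cap U(x)\cap U(y)$. Write $x=za$
and $y=zb$. For non-negative unit vectors $\varphi,\psi\in L^2(H)$ we get
\[
\sum_{x,y}\varphi(x)\,\mu_H^n(x^{-1}y)\,\psi(y)
\leq\sum_{z,a,b}\Phi(z,a)\,K(a,b)\,\Psi(b,z),
\]
where
\begin{gather*}
\Phi(z,a)=\varphi(za)\one_{z\in U(za)},\qquad
\Psi(b,z)=\psi(zb)\one_{z\in U(zb)},\\
K(a,b)=\mu_H^n(a^{-1}b)\one_{1\in[a,b]}.
\end{gather*}
By Cauchy--Schwarz, the last sum is at most the product of the
Hilbert--Schmidt norms of $\Phi$, $\Psi$ and $K$. The squares of these
norms are at most $M$, $M$ and
$(n+1)\sum_h\mu_H^n(h)^2=(n+1)\mu_H^{2n}(1)$ respectively. The supremum
of the left-hand side over $\varphi,\psi$ is $\rho(H)^n$.
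\end{proof}

\section{Random groups: the free case}\label{freecase}

In this section only, $G_0=F_m$ and $Q=\emptyset$, and we use one more
known fact: at density $d<1/2$, the Cayley $2$-complex of a random group
is contractible with probability tending to $1$
(\cite[section~9.B]{Gro}, \cite[section~I.3.b]{O4}).

\begin{prop}\label{sparse}
Suppose that \textup{(I)} holds and that the Cayley complex is
contractible. Then every finite subgraph of $X$, with $V$ vertices and
$E$ edges, satisfies $E-V\leq CE/\ell$.
\end{prop}

\begin{proof}
Take coefficients in $\Z/2\Z$. Each $1$-cycle bounds a unique $2$-chain,
so the fillings of the cycles of the subgraph form a vector space of
dimension $b\geq E-V$. Some filling has at least $b$ faces: take the sum
of a basis in reduced echelon form. But a cycle is an edge-disjoint union
of closed paths, so by (I) its filling has at most $CE/\ell$ faces.
\end{proof}

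Thus at least $2mhV$ edges leave any set of $V$ vertices, where
$h=1-1/m-O(1/\ell)$. Cheeger's inequality, in the form
$\rho\leq\sqrt{1-h^2}$ due to Mohar~\cite{Mo}, gives
\[
\rho(G)\leq\frac{\sqrt{2m-1}}{m}+O(1/\ell)=\sigma(1/2)+O(1/\ell).
\]
Since $\sigma(1/2+t)=\sigma(1/2)\cosh(t\log q)$, we get
$\eta(G)\leq1/2+O(\ell^{-1/2})$, which implies Theorem~\ref{free}.

\section{The non-free case}

We now take $G_0$, $\eta$, $d$ and $\eps$ as in Theorem~\ref{main}. Since
$d<d_{\mathrm{crit}}$, we can fix $s\in(\eta,\eta+\eps)$ such that,
writing $\sigma=\sigma(s)$,
\begin{equation}\label{room}
(2m)^d\sigma<1\ \text{ (plain model)},\qquad
d+s<1\ \text{ (reduced model)}.
\end{equation}
In both cases $\rho(G_0)<\sigma<1$. We also fix an even integer
$A\geq2$, so large that
\begin{equation}\label{A}
\sigma\cdot\bigl(e\,(2m+1)^{24C^2}\bigr)^{1/A}<\sigma(\eta+\eps).
\end{equation}
A last parameter $\zeta\in(0,c]$ will be chosen in
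section~\ref{evaluation}. Constants in $O(\cdot)$ may depend on
$G_0,Q,d,s,C,A$, but not on $\ell$, $\zeta$ or $R$. We always take $\ell$
large in terms of all the parameters, including $\zeta$.

\subsection{The Green weight}

For $g\in G_0$ put
\[
W(g)=\frac1Z\sum_{n\geq0}\sigma^{-n}\mu_{G_0}^n(g)
=\frac1Z\sum_{\text{words $w$ representing $g$}}(2m\sigma)^{-\abs w}.
\]
The series converges in $L^2(G_0)$, because $\mu_{G_0}^n$ has norm at
most $\rho(G_0)^n$. We choose $Z$ so that $\sum_gW(g)^2=1$.

\begin{lem}\label{weight}
There is $\alpha\in(0,1)$ such that the following hold in $G_0$.
\begin{itemize}
\item[\textup{(a)}]
$W(ug^{\pm1}v)\geq(2m)^{-\norm u-\norm v}W(g)$ and
$W(g)\geq Z^{-1}(2m)^{-\norm g}$.
\item[\textup{(b)}] If $\norm{gh}=\norm g+\norm h$, then
$W(gh)\leq(2+\norm{gh})^{O(1)}W(g)W(h)$.
\item[\textup{(c)}] For distinct elements $x_1,\dots,x_j$,
\[
\Pr(x_1,\dots,x_j\in\bar R)\leq e^{-j\alpha\ell}\,W(x_1)\cdots W(x_j).
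\]
\end{itemize}
\end{lem}

\begin{proof}
(a) follows by inverting and concatenating words.

(b) Let $L=2+\norm{gh}$. The words of length $n$ contribute at most
$Z^{-1}(\rho(G_0)/\sigma)^n$ to $W(gh)$. So by the lower bound in (a),
words of length $O(L)$ contribute at least half of $W(gh)$. Each of these
traces a path through some vertex $gu$ with $\norm u=O(\log L)$.
Splitting the word there gives
\[
W(gh)\leq2Z\sum_{\norm u=O(\log L)}W(gu)\,W(u^{-1}h)
\leq L^{O(1)}W(g)W(h),
\]
by (a) again.

(c) In the plain model, a given relator represents $x$ with probability
$\mu_{G_0}^\ell(x)\leq Z\sigma^\ell W(x)$.

For the reduced model, consider $f(w)=q^{-s\norm w}$ on $F_m$. It lies in
$L^2(F_m)$ since $s>1/2$, and $\sigma f-\mu_{F_m}*f$ vanishes away from
$1$ by the definition of $\sigma(s)$. As $\sigma>\rho(F_m)$, it follows
that $f$ is a constant multiple of $\sum_n\sigma^{-n}\mu_{F_m}^n$. Thus
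the sum of $f$ over the reduced words representing $x$ is a constant
multiple of $W(x)$. A given relator therefore represents $x$ with
probability $O(q^{(s-1)\ell}W(x))$.

In both models, \eqref{room} shows that this probability times the number
of relators is at most $e^{-\alpha\ell}W(x)$, for a fixed
$\alpha\in(0,1)$. Distinct elements must come from distinct relators,
which are independent, and (c) follows by a union bound.
\end{proof}

\subsection{Matchings}

We identify each element of $G_0$ with the lexicographically first
geodesic word representing it. Subwords of such words are again of this
kind. For $x\in N\setminus\{1\}$, a \emph{loop labelled $x$} is a closed
path of $X$, with a base point, that spells $x$.

\begin{defi}\label{defmatch}
A \emph{matching} for $g\in N\setminus\{1\}$ consists of:
\begin{itemize}
\item a loop $\gamma_0$ labelled $g$, and pairwise distinct loops
$\gamma_1,\dots,\gamma_k$ labelled by elements of $\bar R$, with
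$k\leq CA$;
\item a subdivision of these $k+1$ loops into $p\leq\log\ell$ \emph{arcs}
in all, each of length between $1$ and $c\ell$;
\item a partition of the arcs into \emph{classes} of at least two arcs.
\end{itemize}
Setting $\tau=\zeta\ell/p$, we require of any two arcs in a class that:
\begin{itemize}
\item[(i)] after possibly reversing one of them, their origins are within
distance $\tau$ in $X$, and so are their ends;
\item[(ii)] if their loops have the same label, then either they occupy
non-overlapping portions of this word, or they occupy the same portion
and (i) holds without reversal.
\end{itemize}
\end{defi}

\begin{prop}\label{match}
For $\ell$ large and any $R$ satisfying \textup{(I)}, every
$g\in N\setminus\{1\}$ with $\norm g\leq A\ell$ has a matching.
\end{prop}

\begin{proof}
\emph{The loops.} Map to $X$ the diagram for $g$ given by (I), and let
$\gamma_0$ be its boundary, based at $1$. The diagram has $O(\ell)$ edges
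and faces, and at most $CA$ faces bear a word of $R$. Replace the
boundary of each of the latter by the path from the same base point that
spells the corresponding geodesic word. By the linear Dehn function of
$G_0$, the two paths differ by $O(\ell)$ boundaries of $Q$-faces.
Discarding empty paths and collecting equal ones, we obtain distinct
loops $\gamma_1,\dots,\gamma_k$ and an equality of integral $1$-chains
\begin{equation}\label{chain}
\sum_{i=0}^kn_i\gamma_i=
\text{a sum of $O(\ell)$ closed paths of length at most $\lambda$},
\end{equation}
with $n_0=1$ and all $n_i\neq0$. The loops lie within $O(\ell)$ of $1$,
and by (I$_1$) their lengths are between $\ell/C$ and $A\ell$. For
$t\in[0,1]$, let $\gamma_i(t)$ be the vertex reached after
$\lfloor t\abs{\gamma_i}\rfloor$ steps.

\smallskip
\emph{The arcs.} Suppose that there are counterexamples for a sequence
$\ell\to\infty$; we may assume that $k$ is constant. Divide distances by
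$\ell$ and take the limit of the graphs $X$ along a non-principal
ultrafilter $\omega$. By (I$_1$), open balls of radius $c$ in the limit
are real trees. The $\gamma_i$ converge to paths of constant positive
speed, whose subpaths of length less than $c$ are geodesic.

Cut the limit paths into finitely many such geodesics. Two of them that
meet lie in a common tree, so their intersection is a point or a segment.
Their union is therefore a finite graph. After cutting at all its
vertices, we have finitely many arcs, any two of which either have the
same image or meet at most at common endpoints. Group them into classes
according to their image. Cutting the loops $\gamma_i$ at the same
parameters defines corresponding arcs and classes for each large $\ell$.

\smallskip
\emph{No class is a single arc.} Otherwise the midpoint of that arc lies
at positive distance from all the other arcs. So there is $\kappa>0$ such
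that, for $\omega$-almost all $\ell$, the corresponding arc $\beta$ of
some $\gamma_i$ is a geodesic of $X$ extending at least
$T=\lfloor\kappa\ell\rfloor$ on both sides of a vertex $z$, while all
other arcs stay at distance at least $T$ from $z$. Let $o$ be the origin
of $\beta$. Consider the $1$-Lipschitz functions
\[
u(x)=\max\bigl(0,T-\dist(z,x)\bigr),\qquad v(x)=\dist(o,x),
\]
and the linear form $\int u\,dv$ on $1$-chains whose value on an edge
from $x$ to $y$ is
\[
\tfrac12\bigl(u(x)+u(y)\bigr)\bigl(v(y)-v(x)\bigr).
\]
It equals $T^2$ on $\beta$ and vanishes on the other arcs. On a closed
path it is unchanged if we subtract a constant from $u$; so on a closed
path of length at most $\lambda$, its absolute value is at most
$\lambda^2$. Now \eqref{chain} gives $\abs{n_i}T^2=O(\ell)$, which is
absurd.

\smallskip
\emph{Removing overlaps.} Take two arcs of a class, lying on limit paths
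of equal speed. Their common image identifies their parameter intervals
by a translation or a reflection. For a reflection, cut at the fixed
point if there is one. For a non-zero translation, cut into intervals
shorter than the translation length. Do this for each of the finitely
many pairs, making every cut simultaneously on all arcs of the class, and
regroup the arcs by image. Each identification is now either the identity
or a map between non-overlapping intervals.

For $\omega$-almost all $\ell$, the corresponding arcs in $X$ thus
satisfy (ii). They satisfy (i) because $p$ is constant and the distances
in question are $o(\ell)$ along $\omega$. So they form a matching, a
contradiction.
\end{proof}

\subsection{Counting the labels}

Consider a matching for $g$, where $\norm g\leq A\ell$ and (I) holds. Let
$x_1,\dots,x_n$ be the distinct labels of $\gamma_1,\dots,\gamma_k$,
numbered so that their multiplicities satisfy $k_1\geq\dots\geq k_n$.
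Those of $\gamma_1,\dots,\gamma_k$ that are labelled $x_j$ are said to
have \emph{type} $j$. We give $\gamma_0$ the type $n+1$, and set
$x_{n+1}=g$ and $k_{n+1}=1$.

The \emph{value} of an arc is the element of $G_0$ that it spells. If two
arcs of a class have values $y$ and $y'$, then
\begin{equation}\label{close}
y'=uy^{\pm1}v\ \text{ in $G_0$, for some $u,v$ with }
\norm u,\norm v\leq\tau.
\end{equation}
Indeed such a relation holds in $G$ by (i), and its length is at most
$4c\ell<\ell/C$.

In each class choose as \emph{leader} an arc of least type and, among
these, one that starts earliest in its label. The \emph{cost} of the
class, and of each of its arcs, is the integer
$\nu=\lfloor-\log W(y)\rfloor$, where $y$ is the value of the leader. We
have $0\leq\nu=O(\ell)$. The \emph{score} of a loop is the total cost of
the leaders on it, minus the total cost of its other arcs. Let $b_j$ be
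the least score of a loop of type $j$. A class has one leader and at
least one other arc, so the scores add up to at most $0$. Hence
\begin{equation}\label{balance}
\sum_{j=1}^{n+1}k_jb_j\leq0.
\end{equation}

The \emph{pattern} of the matching records the types and lengths of the
loops, the positions of the cuts, the classes, the leaders and the costs.
It determines the $b_j$, and there are $\ell^{O(\log\ell)}$ patterns.

Fix a pattern. Let $E_j\subset G_0^j$ be the set of tuples
$(x_1,\dots,x_j)$ that occur in some matching with this pattern, for some
$R$ satisfying (I). This set is not random.

\begin{lem}\label{count}
For $1\leq j\leq n+1$, and with $B_j=b_1+\dots+b_j$,
\[
\sum_{(x_1,\dots,x_j)\in E_j}W(x_1)\cdots W(x_j)\leq e^{B_j+O(\zeta\ell)}.
\]
\end{lem}

\begin{proof}
Since $j\leq CA+1$, it suffices to fix $x_1,\dots,x_{j-1}$ and to bound
the sum of $W(x_j)$ over the possible $x_j$ by $e^{b_j+O(\zeta\ell)}$.
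Choose in the pattern a loop $\gamma$ of type $j$ and score $b_j$. Recall
that $p\tau=\zeta\ell$. Note also that $\tau\geq\zeta\ell/\log\ell$, so a
factor $\ell^{O(1)}$ is at most $e^\tau$.

By \eqref{close} and Lemma~\ref{weight}(a), the value $y$ of an arc of
cost $\nu$ satisfies $W(y)\leq e^{-\nu+O(\tau)}$. So by
Lemma~\ref{weight}(b),
\begin{equation}\label{each}
W(x_j)\leq\exp\Bigl(-\sum_{\text{arcs of }\gamma}\nu+O(\zeta\ell)\Bigr).
\end{equation}

To count the possible $x_j$, we choose the values of the arcs of $\gamma$
from left to right. Each value determines the corresponding subword of
$x_j$. By (ii) and the choice of leaders, there are three cases.
\begin{itemize}
\item \emph{The arc is a leader.} Its value satisfies $W(y)>e^{-\nu-1}$.
As $\sum W^2=1$, there are at most $e^{2\nu+2}$ choices.
\item \emph{Its leader is read in one of $x_1,\dots,x_{j-1}$, or in the
part of $x_j$ already chosen.} By \eqref{close} there are $e^{O(\tau)}$
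choices.
\item \emph{Its leader occupies the same portion of $x_j$, on another
loop of type $j$.} Distinct loops with the same label are at distinct
vertices at all times. So, by (ii), relation \eqref{close} takes the form
$y=uyv$ with $u\neq1$. For given $u$ and $v$, the solutions $y$ lie in
one coset of the centralizer of $u$, and $O(\ell)$ of them have norm at
most $\ell$. Again there are $e^{O(\tau)}$ choices.
\end{itemize}
So there are at most
$\exp\bigl(2\sum_{\text{leaders on }\gamma}\nu+O(\zeta\ell)\bigr)$
possibilities for $x_j$. Multiplying by \eqref{each} gives
$e^{b_j+O(\zeta\ell)}$.
\end{proof}

\subsection{Evaluation of the spectral radius}\label{evaluation}

\begin{prop}\label{mass}
With probability tending to $1$,
\[
\sum_{g\in N,\ \norm g\leq A\ell}W(g)\leq e^\ell.
\]
\end{prop}

\begin{proof}
For each pattern $P$, let $Y_P$ be the sum of $W(x_{n+1})$ over the
tuples of $E_{n+1}$ such that $x_1,\dots,x_n\in\bar R$. When (I) holds,
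Proposition~\ref{match} bounds the sum in the statement by
$1+\sum_PY_P$. We claim that
\begin{equation}\label{tail}
\Pr\bigl(Y_P>e^{\alpha\ell}\bigr)\leq e^{-\alpha\ell+O(\zeta\ell)}.
\end{equation}

Suppose first that $B_j<0$ for some $1\leq j\leq n$. If $Y_P\neq0$, then
some tuple of $E_j$ has all its entries in $\bar R$. By
Lemmas~\ref{weight}(c) and~\ref{count}, this has probability at most
$e^{-\alpha\ell+O(\zeta\ell)}$.

Otherwise $B_1,\dots,B_n\geq0$. Summing by parts in \eqref{balance} gives
\[
B_{n+1}\leq-\sum_{j=1}^n(k_j-k_{j+1})B_j\leq0.
\]
The same two lemmas now bound the expectation of $Y_P$ by
$e^{O(\zeta\ell)}$, and \eqref{tail} follows from Markov's inequality.

Choose $\zeta$ so small that the right-hand side of \eqref{tail} is at
most $e^{-\alpha\ell/2}$. There are only $\ell^{O(\log\ell)}$ patterns,
so with probability tending to $1$, property (I) holds and every $Y_P$ is
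at most $e^{\alpha\ell}$. As $\alpha<1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By definition of $W$ we have
$\mu_{G_0}^{A\ell}\leq Z\sigma^{A\ell}W$. So by Proposition~\ref{mass},
with probability tending to $1$,
\[
\mu_G^{A\ell}(1)=\sum_{g\in N,\ \norm g\leq A\ell}\mu_{G_0}^{A\ell}(g)
\leq Z\sigma^{A\ell}e^\ell.
\]
By (I$_2$) we may apply Proposition~\ref{local} with $2n=A\ell$ and
$\delta=12C^2\ell$. This gives
\[
\rho(G)\leq(1+o(1))\,\sigma\cdot\bigl(e\,(2m+1)^{24C^2}\bigr)^{1/A},
\]
which for large $\ell$ is less than $\sigma(\eta+\eps)$, by \eqref{A}.
Together with $\rho(G)\geq\rho(G_0)$, formula \eqref{grig} yields
$\eta\leq\eta(G)\leq\eta+\eps$.
\end{proof}

\end{document}
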